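\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}

\title{Short proofs of monotonicity for $f$-vectors of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_n$ be the convex hull of $n$ independent, identically distributed
points in $\R^d$, and let $f_i(Z_n)$ count its $i$-dimensional faces.
Devillers, Glisse, Goaoc, Moroz and Reitzner proved that $E[f_{d-1}(Z_n)]$
is eventually increasing if it is asymptotic to $An^c$ with $A,c>0$, and
that it increases at every step for uniform points in a planar convex body.

We derive the first result in a few lines from the convexity of
$n\mapsto t^n$, and the second from a comparison of two similar triangles.
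The first argument extends to faces of every dimension. For uniform points
in a smooth convex body, the whole expected $f$-vector is therefore
eventually increasing.
\end{abstract}

\section{Introduction}

Does a larger random sample have a more complicated convex hull? One new
point can destroy many more faces than it creates, so a positive answer can
only hold on average. Even then it depends on the distribution, already in
the plane~\cite{BFGHR}.

\paragraph{Random polytopes.}
Let $K\subset\R^d$, $d\ge2$, be a convex body, and write $K_n$ for the convex
hull of $n$ independent uniform points of $K$. Its \emph{$f$-vector} lists
the numbers $f_i(K_n)$ of faces of dimension $i=0,\dots,d-1$. Call $K$
\emph{smooth} if its boundary is of class $C^2$ and has positive Gaussian
curvature. For smooth $K$ and each $i$, Reitzner~\cite{Reitzner} showed that
there is a constant $A_{i,K}>0$ such that
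\begin{equation}\label{eq:smooth}
  E[f_i(K_n)]\sim A_{i,K}\,n^{\frac{d-1}{d+1}},
\end{equation}
where $\sim$ means that the ratio tends to $1$ as $n\to\infty$. An estimate of
this kind does not, on its own, compare consecutive terms.

\paragraph{Monotonicity of $f$-vectors.}
Vu~\cite[Section~8]{Vu} asked whether $E[f_0(K_n)]$ increases with $n$.
Devillers, Glisse, Goaoc, Moroz and Reitzner~\cite{DGGMR} settled the planar
case, and proved eventual monotonicity of the expected number of facets
whenever it follows a power law. Monotonicity at every step was later
obtained for the facets of Gaussian and beta-type samples~\cite{BeRe,Bonnet},
and for all faces in the beta models~\cite{KTZ}. Recently,
Aiger~\cite{Aiger} treated all convex bodies in $\R^3$, and Pafis and
Tziotziou~\cite{PT} answered Vu's question in every dimension. These last two
proofs rest on lift zonoids and delicate inequalities for caps, and they do
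not cover facets when $d\ge4$.

\paragraph{Results.}
We give simpler proofs of the three theorems of~\cite{DGGMR}. Two of them
concern convex bodies.

\begin{theorem}\label{thm:plane}
If $K$ is a planar convex body, then $E[f_i(K_{n+1})]>E[f_i(K_n)]$ for
$i=0,1$ and every $n\ge1$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
If $K\subset\R^d$ is a smooth convex body, then
$E[f_i(K_{n+1})]>E[f_i(K_n)]$ for $i=d-2,d-1$ and all sufficiently large $n$.
\end{theorem}

Theorem~\ref{thm:smooth} is a consequence of the main result
of~\cite{DGGMR}, restated as Theorem~\ref{thm:main} below: for any generic
distribution, an expected number of facets that is asymptotic to $An^c$, with
$A,c>0$, is eventually increasing. The original proof introduces the
hyperplanes that cut off exactly one sample point, relates their number to
the number of facets by double counting, and bounds it by Clarkson's random
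sampling. We need none of these steps. The probability that $d$ given points
span a facet is an average of geometric sequences in $n$. It is therefore
convex, and comparing two of its slopes finishes the proof.

For Theorem~\ref{thm:plane}, the proof in~\cite{DGGMR} transforms an integral
formula by a substitution and an integration by parts, and then studies the
derivative of the squared chord length. We read the same formula as the mean
of a function of an order statistic. No derivative of the chord length and
no boundary term appears, and strictness is easy to see.

Both arguments are given in full. The estimate~\eqref{eq:smooth} serves only,
as in~\cite{DGGMR}, to check that smooth bodies satisfy the power law
hypothesis. A last paragraph, on which the other proofs do not depend,
extends Theorem~\ref{thm:smooth} to all $0\le i\le d-1$. We are not aware of an
earlier proof of this extension in general dimension.

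\section{Monotonicity for planar convex bodies}

Scale $K$ to have area one. For $u\in\mathbb S^1$ and $0<s<1$, let
$\ell(s,u)$ be the length of the chord with direction $u$ that has area $s$ of
$K$ on its right. With $du$ denoting arc length, put
\[
  g(s)=\frac16\int_{\mathbb S^1}\frac{\ell(s,u)^2}{s}\,du .
\]
Let $U_1,U_2,\dots$ be independent and uniform in $(0,1)$, and let $M_n$ be the
second smallest of $U_1,\dots,U_n$. Its density is $n(n-1)s(1-s)^{n-2}$. The
first lemma rephrases the formula of Buchta and Reitzner~\cite{BuRe} that is
quoted in~\cite{DGGMR}.

\begin{lemma}\label{lem:formula}
For $n\ge3$ we have $E[f_0(K_n)]=E[f_1(K_n)]=E[g(M_n)]$.
\end{lemma}

\begin{proof}
An ordered pair $(x,y)$ of sample points is a counterclockwise edge when no
other point lies on its right. Given $x$ and $y$, this has probability
$(1-s)^{n-2}$, where $s$ is the area on the right. Write $y=x+ru$, so that
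$dy=r\,dr\,du$. For fixed $u$, locate $x$ by the offset $h$ of its chord and by
its distance $t$ to the forward end of that chord. Then $dx=dt\,dh$ and
$ds=\ell\,dh$. Since $\int_0^\ell\int_0^t r\,dr\,dt=\ell^3/6$,
\[
  E[f_1(K_n)]
  =n(n-1)\int_{\mathbb S^1}\int_0^1(1-s)^{n-2}\,\frac{\ell(s,u)^2}{6}\,ds\,du
  =E[g(M_n)].\qedhere
\]
\end{proof}

In~\cite{DGGMR}, $\ell^2$ is shown to be concave in $s$. We need only the
following weaker property. That such a comparison with a linear function
suffices is implicit in~\cite[Section~4]{BeRe}.

\begin{lemma}\label{lem:triangles}
For each $u$, the ratio $\ell(s,u)^2/s$ is nonincreasing in $s$.
\end{lemma}

\begin{proof}
Let $C,C'$ be the chords for $s<s'$, with lengths $\ell,\ell'$. We may assume
$\ell<\ell'$, as otherwise the claim is clear. Extend the two legs of the
trapezoid $\conv(C\cup C')$ until they meet. This gives similar triangles with
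bases $C$ and $C'$, of areas $\kappa\ell^2$ and $\kappa\ell'^2$ for some
$\kappa>0$.

The trapezoid lies in $K$, so $s'-s\ge\kappa(\ell'^2-\ell^2)$. The part of $K$
on the right of $C$ lies in the smaller triangle: if it had a point beyond the
line of a leg, the segment from that point to the end of $C'$ on this leg would
cross the line of $C$ outside $C$. So $s\le\kappa\ell^2$. Dividing the two
inequalities gives $s'/s\ge\ell'^2/\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For $n=1,2,3$ the pair $(f_0,f_1)$ is almost surely $(1,0)$, $(2,1)$, $(3,3)$,
so let $n\ge3$. As $M_{n+1}\le M_n$ and $g$ is nonincreasing by
Lemma~\ref{lem:triangles}, we have $g(M_{n+1})\ge g(M_n)$. This is strict on the
event $\{M_{n+1}<\frac14,\ M_n>\frac34\}$, because $\ell(s,u)=\ell(1-s,-u)$
gives $g(\frac14)=3g(\frac34)>0$. That event has positive probability, so taking
expectations and applying Lemma~\ref{lem:formula} proves the theorem.
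\end{proof}

\section{Convexity in the sample size}

Let $X_1,X_2,\dots$ be independent points of $\R^d$ with distribution $\pr$,
and let $Z_n=\conv(X_1,\dots,X_n)$.

\paragraph{Generic distributions.}
As in~\cite{DGGMR}, we assume only that $X_1,\dots,X_d$ are almost surely
affinely independent, and a hull of dimension $d-1$ counts as two facets, one
for each side.\footnote{Counting it once or not at all subtracts from
$E[f_{d-1}(Z_n)]$ a positive multiple of $P(\dim Z_n=d-1)$. This probability is
bounded and nonincreasing for $n\ge d$, so Theorem~\ref{thm:main} follows for
those conventions too.} For $n>d$ define $p_n$ by
\[
  E[f_{d-1}(Z_n)]=\binom nd\,p_n .
\]

\begin{lemma}\label{lem:convex}
The sequence $(p_n)$ is convex.
\end{lemma}

\begin{proof}
Suppose first that $\pr$ vanishes on hyperplanes. Let $H$ be the hyperplane
through $X_1,\dots,X_d$, and let $T_+,T_-$ be the masses of its two sides. These
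$d$ points span a facet exactly when the other $n-d$ points all fall on the same
side of $H$. This gives the classical formula (see~\cite{RS,BeRe})
\begin{equation}\label{eq:moments}
  p_n=E\bigl[T_+^{\,n-d}+T_-^{\,n-d}\bigr],
\end{equation}
and $n\mapsto t^{n-d}$ is convex for every $t\in[0,1]$.

If hyperplanes can carry mass, give the points independent uniform marks in
$(0,1)$ and charge each facet to the $d$ sample points on it with the smallest
marks. Then~\eqref{eq:moments} still holds, with $T_\pm$ the probability, given
the first $d$ marked points, that a new point lies either strictly on the side
$\pm$ of $H$, or on $H$ with a mark larger than all of theirs.
\end{proof}

The main result of~\cite{DGGMR} now follows by the slope comparison familiar
from the monotone density theorem~\cite[Theorem~1.7.2]{BGT}.

\begin{theorem}\label{thm:main}
If $E[f_{d-1}(Z_n)]\sim An^c$ with $A,c>0$, then
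$E[f_{d-1}(Z_{n+1})]>E[f_{d-1}(Z_n)]$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Since $\binom nd/\binom{n+1}d=1-\frac d{n+1}$, we have to show that
$(n+1)(p_n-p_{n+1})/p_n<d$. Fix $0<\varepsilon<1$ and put
$m=\lfloor\varepsilon n\rfloor$. For large $n$, convexity gives
\begin{equation}\label{eq:slopes}
  p_{n-m}-p_n\ge m\,(p_n-p_{n+1}).
\end{equation}
By hypothesis $p_n\sim d!\,A\,n^{c-d}$, so
\[
  (n+1)\,\frac{p_n-p_{n+1}}{p_n}
  \;\le\;\frac{n+1}{m}\Bigl(\frac{p_{n-m}}{p_n}-1\Bigr)
  \;\xrightarrow[n\to\infty]{}\;
  \frac{(1-\varepsilon)^{c-d}-1}{\varepsilon}.
\]
The last expression tends to $d-c$ as $\varepsilon\to0$, so it is less than $d$
if $\varepsilon$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By~\eqref{eq:smooth}, Theorem~\ref{thm:main} applies with
$c=\frac{d-1}{d+1}$, which settles $i=d-1$. For $n>d$ the polytope $K_n$ is
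almost surely simplicial, so $2f_{d-2}(K_n)=d\,f_{d-1}(K_n)$, which settles
$i=d-2$.
\end{proof}

In hindsight, the two counting inequalities of~\cite{DGGMR} combine, after
division by the binomial coefficients, into a slope inequality
like~\eqref{eq:slopes}. Formula~\eqref{eq:moments} supplies it directly.

\paragraph{Faces of lower dimension.}
The proof of Theorem~\ref{thm:main} tolerates a loss of a factor
$1-O(\varepsilon)$ in~\eqref{eq:slopes}. With this loss, the inequality holds
for faces of any dimension, by Carath\'eodory's theorem and a random deletion in
the spirit of Clarkson~\cite{Clarkson}.

\begin{theorem}\label{thm:all}
Let $\pr$ vanish on hyperplanes and let $0\le i\le d-1$. If
$E[f_i(Z_n)]\sim An^c$ with $A,c>0$, then $E[f_i(Z_{n+1})]>E[f_i(Z_n)]$ for all
sufficiently large $n$.
\end{theorem}

\begin{proof}
Put $k=i+1$ and let $L$ be the affine hull of $X_1,\dots,X_k$. The sample is
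almost surely in general position. By separation, $X_1,\dots,X_k$ are then the
vertices of a face of $Z_n$ exactly when $L$ misses $\conv(X_{k+1},\dots,X_n)$.
Let $p_n$ now denote the probability of this event, so that
$E[f_i(Z_n)]=\binom nk p_n$. The difference $q_n=p_n-p_{n+1}$ is the probability
of the event $D_n$ that $L$ meets $\conv(X_{k+1},\dots,X_{n+1})$ but not
$\conv(X_{k+1},\dots,X_n)$. As before, we have to show that $(n+1)q_n/p_n<k$.

Fix $0<\varepsilon<1/d$, let $n$ be large and put
$m=\lfloor\varepsilon n\rfloor$. On $D_n$, Carath\'eodory's theorem shows that
$L$ meets the convex hull of $X_{n+1}$ and at most $d$ of the points
$X_{k+1},\dots,X_n$, which we call witnesses. Delete $j\le m$ of the points
$X_{k+1},\dots,X_n$, choosing their indices uniformly and independently of the
sample. With probability at least $1-\frac{dm}{n-k}$ no witness is deleted, and
then the remaining points, renumbered in order, satisfy $D_{n-j}$.
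Unconditionally, the remaining points are independent with distribution $\pr$.
Hence $q_{n-j}\ge(1-\frac{dm}{n-k})\,q_n$, and summing over $j=1,\dots,m$ gives
\[
  p_{n-m}-p_n\ge\Bigl(1-\frac{dm}{n-k}\Bigr)\,m\,q_n .
\]
Using this in place of~\eqref{eq:slopes}, with $p_n\sim k!\,A\,n^{c-k}$, we get
\[
  \limsup_{n\to\infty}\,(n+1)\frac{q_n}{p_n}
  \le\frac{(1-\varepsilon)^{c-k}-1}{\varepsilon\,(1-d\varepsilon)}.
\]
The right side tends to $k-c<k$ as $\varepsilon\to0$.
\end{proof}

Together with~\eqref{eq:smooth}, this shows that for a smooth convex body every
entry of the expected $f$-vector of $K_n$ is eventually strictly increasing.

\end{document}
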